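\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\er}{\mathbf{e}_r}
\newcommand{\et}{\mathbf{e}_\theta}

\begin{document}

\title[Magnetic spectral bounds without averaging]{Magnetic spectral bounds on starlike domains, without averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen and Siudeja proved that among starlike plane domains carrying a uniform magnetic field of given flux, centered disks maximize $\sum_{j=1}^n \Phi(\lambda_j A/G)$. Here the $\lambda_j$ are Dirichlet eigenvalues, $A$ is the area, $G$ measures non-roundness, and $\Phi$ is concave and increasing. We give a simpler proof, by transplanting disk eigenfunctions that have real amplitude and definite angular momentum. Their energies can be computed exactly, with no cross term and no averaging over rotations. The equality case follows for every flux at once, without knowing that the ground state of the disk is radial. The same trial functions also settle the Neumann equality case.
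\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection*{Overview}
How high can the energy levels of a charged particle be, when it is confined to a starlike region $\Omega$ in a uniform magnetic field? Laugesen and Siudeja \cite{LS15} compared them with the levels of the disk $\Omega^*$ of equal area. They found an explicit factor $G(\Omega) \geq 1$ such that
\[
\sum_{j=1}^n \Phi\big( \lambda_j(\Omega)/G(\Omega) \big) \leq \sum_{j=1}^n \Phi\big( \lambda_j(\Omega^*) \big)
\]
for every $n$ and every concave increasing $\Phi$. Their proof carries an arbitrary eigenbasis of the disk to $\Omega$ by an area preserving map, expands each energy into three terms, and averages those terms over all rotations of the disk.

Our observation is that a good choice of basis makes both the expansion and the averaging unnecessary. For real functions $\rho,\psi$ and a real vector potential $F$, one has
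\begin{equation} \label{eq:phase}
\big| (i\nabla+F)(\rho e^{i\psi}) \big|^2 = |\nabla \rho|^2 + \rho^2 \, |F-\nabla\psi|^2 .
\end{equation}
The disk has an eigenbasis of the form $f(r)e^{im\theta}$ with $f$ real. After transplantation, each of the two terms in \eqref{eq:phase} is a radial factor times an angular factor, and the angular factors integrate to exactly the two constants that define $G$.

\subsection*{Formulating the problem}
Let $R$ be a positive Lipschitz function of period $2\pi$. The set
\[
\Omega = \{ re^{i\theta} : 0 \leq r < R(\theta) \}
\]
is called a \emph{Lipschitz-starlike domain}. It has area $A=\frac12 \int_0^{2\pi} R^2 \, d\theta$, and its geometric factors are
\[
G_0 = \frac{1}{2\pi} \int_0^{2\pi} \big( 1 + (R'/R)^2 \big) \, d\theta , \qquad
G_1 = \frac{\pi}{2A^2} \int_0^{2\pi} R^4 \, d\theta , \qquad
G = \max\{G_0,G_1\} .
\]
All three equal $1$ when $R$ is constant, that is, when $\Omega$ is a \emph{centered disk}. We write $\D$ for the centered disk of radius $1$.

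Fix a flux $\beta \in \R$, and define the vector potential and the energy by
\[
F(x) = \frac{\beta}{2A} (-x_2,x_1) , \qquad E[v] = \int_\Omega |(i\nabla+F)v|^2 \, dx .
\]
The Dirichlet magnetic Laplacian $(i\nabla+F)^2$ is the self-adjoint operator associated with the form $E$ on $H^1_0(\Omega;\CC)$. It has an orthonormal basis of eigenfunctions, with eigenvalues $0<\lambda_1 \leq \lambda_2 \leq \cdots$. Dilating $\Omega$ changes neither $\lambda_j A$ nor $G$.

\section{\bf Main results}

\subsection*{Dirichlet boundary conditions}
The following statement is the main theorem of \cite{LS15}, in full.

\begin{theorem}[Laugesen--Siudeja] \label{th:D}
Let $\Omega$ be a Lipschitz-starlike domain, $\beta \in \R$ and $n \geq 1$. For every concave increasing $\Phi : (0,\infty) \to \R$,
\begin{equation} \label{eq:main}
\sum_{j=1}^n \Phi\big( \lambda_j(\Omega) A/G \big) \leq \sum_{j=1}^n \Phi\big( \lambda_j(\D) \pi \big) .
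\end{equation}
In particular, centered disks maximize
\[
\lambda_1 A/G, \qquad (\lambda_1^q+\cdots+\lambda_n^q)^{1/q} A/G \quad (0<q\leq 1), \qquad (\lambda_1 \cdots \lambda_n)^{1/n} A/G ,
\]
and they minimize
\[
\sum_{j=1}^n (\lambda_j A/G)^q \quad (q<0), \qquad \sum_{j=1}^n \exp(-t\lambda_j A/G) \quad (t>0).
\]
Moreover, $\lambda_1(\Omega) A/G = \lambda_1(\D)\pi$ only when $\Omega$ is a centered disk.
\end{theorem}

Sections~\ref{sec:map} and~\ref{sec:D} contain the whole proof. We take for granted only the spectral theorem, the inequalities of Bessel and Jensen, uniqueness for linear ODEs, and smoothness of eigenfunctions (inside $\Omega$, and up to the boundary on $\D$).

\subsection*{Neumann boundary conditions}
The form $E$ on $H^1(\Omega;\CC)$ gives the Neumann eigenvalues $\mu_1 \leq \mu_2 \leq \cdots$, which are positive when $\beta \neq 0$ \cite[Lemma~A.8]{LLR12}.

\begin{theorem}[Neumann case] \label{th:N}
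If $\beta \neq 0$, then every assertion of Theorem~\ref{th:D}, including the equality statement, remains true with $\mu_j$ in place of $\lambda_j$.
\end{theorem}

The Neumann inequalities are due to Laugesen and Siudeja as well. They left out the equality statement, because their argument for it needs a radial ground state on the disk. We supply it in Section~\ref{sec:N}, which is not needed for Theorem~\ref{th:D}.

\subsection*{Relevant literature, and what is simplified}
Trial functions $f(r/R(\theta))$ go back to P\'olya and Szeg\H{o} \cite[pp.~14--15, 91--92]{PS51}, who bounded the first eigenvalue in zero field. To reach higher eigenvalues, Laugesen and Siudeja \cite{LS14} reparametrized the angle so as to preserve area, and then averaged over the orthogonal group. The map in Section~\ref{sec:map} is theirs. Averaging also drives the magnetic bounds of Laugesen, Liang and Roy \cite{LLR12} and the Steklov bounds of Girouard, Laugesen and Siudeja \cite{GLS16}.

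The only earlier proof of Theorem~\ref{th:D} known to us is the original one \cite{LS15}. The present proof is simpler in three respects.

\begin{enumerate}
\item The four lemmas that expand and average the energy in \cite{LS15} are replaced by a single differentiation (Lemma~\ref{le:energy}). No rotation parameter is introduced, and no cross term has to be canceled. The price is only separation of variables on the disk.
\item The equality case in \cite{LS15} quotes the nontrivial fact that the magnetic ground state of the disk is radial, and refers to \cite{LS14} for a different argument when $\beta=0$. Here one argument covers all $\beta$, and neither outside result is used.
\item The appeals to the variational principle for sums and to Hardy--Littlewood--P\'olya majorization are replaced by one application of Jensen's inequality (Lemma~\ref{le:jensen}).
\end{enumerate}

Lemma~\ref{le:jensen} is classical. Its proof is the convexity argument of Peierls \cite{P38} and Berezin \cite{B72}, and its linear case is the principle of Ky Fan \cite{F49}. Identity \eqref{eq:phase} is standard too. Trial functions whose real amplitude is constant on prescribed curves have been used, for example, by Colbois, L\'ena, Provenzano and Savo \cite{CLPS24} for the first magnetic Neumann eigenvalue, and with a winding phase by Chen and Yang \cite{CY26} for the first two Aharonov--Bohm eigenvalues.

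\section{\bf The area preserving coordinates}
\label{sec:map}

By dilation we may assume from now on that $A=\pi$. Then
\[
\int_0^{2\pi} R^2 \, d\theta = 2\pi , \qquad G_1 = \frac{1}{2\pi} \int_0^{2\pi} R^4 \, d\theta , \qquad F = b r \, \et ,
\]
where $b=\beta/2\pi$ and $\er,\et$ are the polar unit vectors. Following \cite{LS14,LS15}, introduce a new radius and a new angle,
\[
s = \frac{r}{R(\theta)} , \qquad \phi = \int_0^\theta R(\tau)^2 \, d\tau .
\]
Almost everywhere, they satisfy
\begin{equation} \label{eq:coords}
\nabla s = \frac{\er - (R'/R) \, \et}{R} , \qquad
\nabla \phi = \frac{R}{s} \, \et , \qquad
dx = R^2 s \, ds \, d\theta = s \, ds \, d\phi .
\end{equation}
Hence $T(x)=se^{i\phi}$ is an area preserving homeomorphism of $\overline{\Omega}$ onto $\overline{\D}$. It is Lipschitz, because $\nabla s$ and $s\nabla\phi$ are bounded.

\section{\bf Dirichlet eigenvalues --- proof of Theorem~\ref{th:D}}
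\label{sec:D}

Rotations act on each eigenspace of the disk as commuting unitary operators. Diagonalizing them gives orthonormal eigenfunctions $u_1,u_2,\dots$, belonging to $\lambda_1(\D),\lambda_2(\D),\dots$, of the form
\[
u_j = f(r) e^{im\theta} , \qquad m \in \Z .
\]
(We suppress the dependence of $f$ and $m$ on $j$.) In polar coordinates the eigenvalue equation reads
\begin{equation} \label{eq:ode}
f'' + f'/r = \big( a^2 - \lambda_j(\D) \big) f , \qquad \text{where } a(r) = br - m/r .
\end{equation}
Since $f(1)=0$, uniqueness for this ODE shows that $f'(1) \neq 0$. Multiply $u_j$ by a unimodular constant to make $f'(1)$ real. Then $f$ is real, by uniqueness again.

The trial functions on $\Omega$ are
\[
v_j = u_j \circ T = f(s) e^{im\phi} .
\]
They belong to $H^1_0(\Omega;\CC)$, being Lipschitz and zero on $\partial\Omega$. They are orthonormal in $L^2$, since $T$ preserves area.

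\begin{lemma}[Energy of a transplanted mode] \label{le:energy}
For each $j$ we have $E[v_j] \leq G \lambda_j(\D)$.
\end{lemma}

\begin{proof}
By \eqref{eq:coords} we have $F - m\nabla\phi = a(s) R \, \et$, and so
\begin{equation} \label{eq:grad}
(i\nabla+F) v_j = e^{im\phi} \big( i f'(s) \nabla s + a(s) f(s) R \, \et \big) .
\end{equation}
The first vector in the parentheses is imaginary and the second is real. Their squared lengths therefore add, and \eqref{eq:coords} gives
\begin{align*}
E[v_j] & = \int_0^{2\pi} \!\! \int_0^1 \Big( \big( 1+(R'/R)^2 \big) (f')^2 + R^4 a^2 f^2 \Big) \, s \, ds \, d\theta \\
& = 2\pi \int_0^1 \big( G_0 \, (f')^2 + G_1 \, a^2 f^2 \big) \, s \, ds .
\end{align*}
The case $R \equiv 1$ of this formula says that $\lambda_j(\D) = 2\pi \int_0^1 \big( (f')^2 + a^2 f^2 \big) \, s \, ds$. Since $G_0,G_1 \leq G$, the lemma follows.
\end{proof}

\begin{lemma}[Jensen's inequality for trial functions] \label{le:jensen}
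If $\Psi : (0,\infty) \to \R$ is concave and increasing, then
\[
\sum_{j=1}^n \Psi\big( \lambda_j(\Omega) \big) \leq \sum_{j=1}^n \Psi\big( E[v_j] \big) .
\]
\end{lemma}

\begin{proof}
Let $w_k$ be an orthonormal eigenbasis on $\Omega$, with eigenvalues $\lambda_k=\lambda_k(\Omega)$, and put $p_{jk} = |\langle v_j,w_k \rangle|^2$. The spectral theorem and Bessel's inequality give
\[
\sum_{k=1}^\infty p_{jk} = 1 , \qquad \sum_{k=1}^\infty p_{jk} \lambda_k = E[v_j] , \qquad \sum_{j=1}^n p_{jk} \leq 1 .
\]
Subtract a constant from $\Psi$ so that $\Psi(\lambda_n)=0$. Then
\[
\sum_{j=1}^n \Psi\big( E[v_j] \big) \geq \sum_{k=1}^\infty \Big( \sum_{j=1}^n p_{jk} \Big) \Psi(\lambda_k) \geq \sum_{k=1}^n \Psi(\lambda_k) .
\]
The first step is Jensen's inequality. The second holds because $\Psi(\lambda_k) \leq 0$ for $k \leq n$ and $\Psi(\lambda_k) \geq 0$ for $k>n$.
\end{proof}

Take $\Psi(y)=\Phi(\pi y/G)$. Lemma~\ref{le:energy} gives $\Psi(E[v_j]) \leq \Phi(\lambda_j(\D)\pi)$, and so Lemma~\ref{le:jensen} proves \eqref{eq:main}.

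\subsection*{Particular choices of $\Phi$}
The three maximized functionals come from $\Phi(y)=y$ with $n=1$, from $\Phi(y)=y^q$ with $0<q\leq 1$, and from $\Phi(y)=\log y$. The two minimized ones come from $\Phi(y)=-y^q$ with $q<0$ and from $\Phi(y)=-e^{-ty}$.

\subsection*{Dirichlet equality statement}
Suppose $\lambda_1(\Omega)=G\lambda_1(\D)$. Then $E[v_1] \leq \lambda_1(\Omega)$ by Lemma~\ref{le:energy}. Thus $v_1=f(s)e^{im\phi}$ is a first eigenfunction, and so is smooth in $\Omega$.

It follows that $R$ is smooth. Indeed, the nonconstant function $f^2$ has nonzero derivative at some $s_0 \in (0,1)$. Inverting the relation $f(s)^2=|v_1|^2$ shows that $s$, and hence $R=r/s$, is smooth near the curve $s=s_0$, which meets every ray.

After removing the phase $e^{im\phi}$, the eigenvalue equation for $v_1$ becomes
\[
\big( i\nabla + a(s)R\,\et \big)^2 [f(s)] = \lambda_1(\Omega) f(s) .
\]
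Taking real parts and applying the chain rule, we get
\[
\big( a(s)^2 R^2 - \lambda_1(\Omega) \big) f(s) = \Delta [f(s)] = \Big( f''(s) + \frac{f'(s)}{s} \Big) |\nabla s|^2 + s f'(s) \, \Delta \log s .
\]
Here $\Delta \log s = -(\log R)''/r^2$, because $\log r$ is harmonic. Now let $s \to 1$ along a ray. Then $f \to 0$, and $f''+f'/s \to 0$ by \eqref{eq:ode}, leaving
\[
f'(1) \, (\log R)''(\theta) = 0 .
\]
Since $f'(1) \neq 0$, the periodic function $\log R$ is affine, and hence constant. So $\Omega$ is a centered disk, and Theorem~\ref{th:D} is proved. \qed

\section{\bf Neumann eigenvalues --- proof of Theorem~\ref{th:N}}
\label{sec:N}

On the disk the Neumann condition reads $f'(1)=0$, because $F$ is tangent to the circle. Thus $f(1) \neq 0$, and choosing $f(1)$ real makes $f$ real. Lemmas~\ref{le:energy} and~\ref{le:jensen} then hold with the same proofs, using $H^1$ and $\mu_j$ in place of $H^1_0$ and $\lambda_j$. All the inequalities follow.

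\subsection*{Neumann equality statement}
Suppose $\mu_1(\Omega)=G\mu_1(\D)$, so that $v_1$ is a Neumann eigenfunction on $\Omega$. We borrow from the Dirichlet argument of \cite{LS15} the idea of taking imaginary parts, but apply it to the weak equation. For each bounded real function $\chi$ with bounded weak gradient,
\[
\int_\Omega (i\nabla+F)v_1 \cdot \overline{(i\nabla+F)(\chi v_1)} \, dx = \mu_1(\Omega) \int_\Omega \chi |v_1|^2 \, dx .
\]
By the product rule and \eqref{eq:grad}, the imaginary part of this identity says that
\begin{equation} \label{eq:current}
\int_\Omega \frac{a(s) f(s)^2}{s} \, \frac{\partial \chi}{\partial \theta} \, dx = 0 .
\end{equation}
Since $b \neq 0$ and $f(1) \neq 0$, the function $af^2$ has one strict sign on some interval $(s_1,1)$ with $0<s_1<1$.

Assume $R$ is not constant. Choose $r_0<\max R$ larger than both $\min R$ and $s_1 \max R$. Let $\theta_0$ be a minimum point of $R$, and put
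\[
\chi = \theta \, \max\{ r-r_0,0 \} , \qquad \theta_0 \leq \theta < \theta_0+2\pi .
\]
This function is admissible, because its jump across the ray $\theta=\theta_0$ occurs outside $\overline{\Omega}$. The derivative $\partial\chi/\partial\theta$ is positive on the nonempty open set $\Omega \cap \{ r>r_0 \}$ and vanishes on the rest of $\Omega$. On that open set we have $s_1<s<1$. Hence the integral in \eqref{eq:current} is nonzero, a contradiction. Therefore $R$ is constant. \qed

\end{document}
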